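\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{\it Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\mathop\mathrm{div}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Two-term lower bounds for the Laplace and Stokes operators]
{A short proof of two-term lower bounds for the spectrum
of the Laplace and Stokes operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ilyin's two-term Berezin--Li--Yau-type
inequalities for the Dirichlet Laplacian and the Stokes operator.
It uses no rearrangements, treats both operators and all dimensions
at once, and yields a larger second term. The argument also
applies to the bi-Laplacian.
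\end{abstract}

\subjclass{35P15, 35Q30.}
\keywords{Stokes operator, Dirichlet Laplacian,
Berezin--Li--Yau inequality.}

\maketitle

\section{Introduction}\label{S:Intro}

Li and Yau~\cite{LY} proved that the eigenvalues of the problem
$$
-\Delta\varphi_k=\mu_k\varphi_k,\qquad \varphi_k\vert_{\partial\Omega}=0
$$
in an open set $\Omega\subset\R^n$ of finite volume $|\Omega|$ satisfy
$\sum_{k=1}^m\mu_k\ge W_1(m)$. Here
\begin{equation}\label{W}
W_d(m)=\frac n{n+2}
\biggl(\frac{(2\pi)^n}{\omega_n\,d\,|\Omega|}\biggr)^{2/n}m^{1+2/n},
\end{equation}
and $\omega_n$ is the volume of the unit ball. An equivalent inequality
is due to Berezin~\cite{Berezin}. By Weyl's law the coefficient of
$m^{1+2/n}$ cannot be increased, but Melas~\cite{Melas} found room
for a term of lower order:
$$
\sum_{k=1}^m\mu_k\ge W_1(m)+\frac1{24(n+2)}\frac{|\Omega|}I\,m,
\qquad I=\int_\Omega|x|^2dx.
$$

For the Stokes problem
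$$
-\Delta v_k+\nabla p_k=\lambda_kv_k,\qquad
\div v_k=0,\qquad v_k\vert_{\partial\Omega}=0,
$$
the asymptotically sharp bound $\sum_{k=1}^m\lambda_k\ge W_{n-1}(m)$
was established by Ilyin~\cite{I09}. In~\cite{I10} he went on to show
that
\begin{equation}\label{Ilyin}
\aligned
\sum_{k=1}^m\mu_k&\ge W_1(m)+\frac n{48}\,\beta\,\frac{|\Omega|}I\,m,\\
\sum_{k=1}^m\lambda_k&\ge W_{n-1}(m)+
\frac{n-1}{48}\,\beta\,\frac{|\Omega|}I\,m.
\endaligned
\end{equation}
In any dimension one can take $\beta=1-\varepsilon_n(m)$ with
$0\le\varepsilon_n(m)=O(m^{-2/n})$ \cite[Theorem~1.1]{I10}.
For $n=2,3,4$ one can take for $\beta$ explicit constants, which lie
between $0.978$ and $239/240$ \cite[Theorem~1.2]{I10}.

These results rest on the function
$F(\xi)=\sum_{k=1}^m|\widehat u_k(\xi)|^2$, where the $u_k$ are the
first $m$ eigenfunctions. The sum of the eigenvalues equals
$\int|\xi|^2F\,d\xi$, and this integral is estimated from below under
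constraints of the form
\begin{equation}\label{constraints}
0\le F\le M,\qquad \int_{\R^n}F\,d\xi=m,\qquad |\nabla F|\le L.
\end{equation}
The first two constraints come from~\cite{LY} and the third
from~\cite{Melas}. In~\cite{I10} the function $F$ is replaced by its
symmetric-decreasing rearrangement, and the minimum is expressed
through the root of an algebraic equation of degree $n$. This root is
then expanded asymptotically or, for $n=2,3,4$, found by radicals and
estimated case by case. For later extensions and refinements
see~\cite{CS,GJL,I13,JL,JX,JY,YY}. In particular, the proofs
in~\cite{CS,GJL,JL} also start by rearranging $F$, while~\cite{JX}
estimates the root of the same equation.

We avoid both the rearrangement and the equation by means of two
observations. First, along a ray $F/M$ is an average of functions
$\|Pg_r\|^2$, where $P$ is an orthogonal projection and the $g_r$ are
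\emph{unit} vectors. This gives, for both operators, a Lipschitz
constant that is at most half of the one used in~\cite{Melas,I10}.
Secondly, the Li--Yau bound would be attained if $F$ jumped from $M$ to
$0$ across a certain sphere. To measure the cost of not jumping, it is
enough to compare $F$ at two points of a ray placed symmetrically about
this sphere. The result is as follows.

\begin{theorem}\label{T:main}
Let $\Omega\subset\R^n$, $n\ge2$, be an open set with
$0<|\Omega|<\infty$. Then for every $m\ge1$
\begin{align}
\sum_{k=1}^m\mu_k&\ge\frac n{n+2}
\biggl(\frac{(2\pi)^n}{\omega_n|\Omega|}\biggr)^{2/n}m^{1+2/n}
+\frac n{40}\frac{|\Omega|}I\,m,\label{mainL}\\
\sum_{k=1}^m\lambda_k&\ge\frac n{n+2}
\biggl(\frac{(2\pi)^n}{\omega_n(n-1)|\Omega|}\biggr)^{2/n}m^{1+2/n}
+\frac n{40}\frac{|\Omega|}I\,m.\label{mainS}
\end{align}
\end{theorem}

In particular, (\ref{Ilyin}) holds with $\beta=1$ for all $n$ and $m$,
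so that Theorem~\ref{T:main} contains both Theorem~1.1 and
Theorem~1.2 of~\cite{I10}.

The two observations are proved in \S\ref{S:Orth} and \S\ref{S:Min},
and the theorem follows in~\S\ref{S:Proof}. No result of the papers
cited above is used in the proof. In \S\ref{S:bi-L} we treat the
bi-Laplacian.

\begin{remark}
Several ingredients are borrowed. Besides the ideas of~\cite{LY}
and~\cite{Melas} already mentioned, we take from~\cite{I09} the use of
$\xi\cdot\widehat u_k(\xi)=0$ to obtain the factor $n-1$.
Identity~(\ref{bathtub}) below is the one behind the bathtub
principle~\cite[Theorem~1.14]{LL}. The terms discarded in the Li--Yau
argument are estimated by other means, and with results of a different
form, in~\cite{FLP,WX}. Lemmas~\ref{L:proj} and~\ref{L:gauss} are
standard facts from quantum mechanics and information theory,
respectively; we include their proofs.
\end{remark}

\begin{remark}
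For second terms that grow faster than $m$ and depend on the boundary
of a planar domain see~\cite{KVW}. Terms of order $m^{1+1/n}$ depending
only on $|\Omega|$ and $I$ are stated in~\cite{CS,YY}. Such terms cannot
follow from~(\ref{constraints}) alone, since the exact minimum
found in~\cite{I10} exceeds the leading term by only $O(m)$.
\end{remark}

\section{Estimates for orthonormal families along rays}\label{S:Orth}

The Dirichlet Laplacian is defined by the form $\|\nabla u\|^2$ on
$H^1_0(\Omega)$. The Stokes operator is defined by the same form on the
$\mathbf H^1$-closure of the smooth divergence-free vector functions
compactly supported in $\Omega$. Both spectra are discrete because
$|\Omega|<\infty$. We assume that $I<\infty$ (for $I=\infty$ see
Remark~\ref{R:infty}), and we put
$$
d=1\quad\text{for the Laplacian},\qquad
d=n-1\quad\text{for the Stokes operator}.
$$

Let $u_1,\dots,u_m$ be the first $m$ orthonormal eigenfunctions of
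either operator, extended by zero to $\R^n$, and let
$$
F(\xi)=\sum_{k=1}^m|\widehat u_k(\xi)|^2,\qquad
\widehat u_k(\xi)=(2\pi)^{-n/2}\int_\Omega u_k(x)e^{-i\xi\cdot x}dx.
$$
The $u_k$ belong to $L_1\cap H^1(\R^n)$. Hence the $\widehat u_k$ are
continuous, and Plancherel's theorem gives
\begin{equation}\label{Plancherel}
\int_{\R^n}F\,d\xi=m,\qquad
\int_{\R^n}|\xi|^2F\,d\xi=\sum_{k=1}^m\|\nabla u_k\|^2.
\end{equation}
The last sum is the sum of the first $m$ eigenvalues.

\begin{lemma}\label{L:proj}
If $P$ is an orthogonal projection in a Hilbert space and
$\|g\|=\|h\|=1$, then
$$
\bigl|\,\|Pg\|^2-\|Ph\|^2\bigr|\le\|g-h\|.
$$
\end{lemma}

\begin{proof}
The reflection $U=2P-\mathrm{Id}$ is an isometry, and
$(Ug,g)=2\|Pg\|^2-1$, and likewise for $h$. Therefore
$$
2\bigl|\,\|Pg\|^2-\|Ph\|^2\bigr|
=\bigl|(U(g-h),g)+(Uh,g-h)\bigr|\le2\|g-h\|.\qedhere
$$
\end{proof}

\begin{lemma}\label{L:ray}
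Let $M=(2\pi)^{-n}d\,|\Omega|$ and $L=M\sqrt{I/|\Omega|}$. Then for all
unit vectors $\theta\in\R^n$ and all $r,r'>0$
\begin{equation}\label{ray}
0\le F(r\theta)\le M,\qquad
|F(r\theta)-F(r'\theta)|\le L\,|r-r'|.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta$. For the Laplacian put $e_1=1$. For the Stokes operator let
$e_1,\dots,e_{n-1}$ be an orthonormal basis of $\theta^\perp$, and note
that $\div u_k=0$ in $\R^n$ implies
$\theta\cdot\widehat u_k(r\theta)=0$. In both cases
$|\widehat u_k(r\theta)|^2=\sum_{j=1}^d|e_j\cdot\widehat u_k(r\theta)|^2$,
with $e_j$ independent of $r$.

In the complex space $L_2(\Omega)$ (of scalar or vector functions) let
$P$ be the orthogonal projection onto the span of $u_1,\dots,u_m$, and
consider the unit vectors
$g_r^j(x)=|\Omega|^{-1/2}e^{ir\theta\cdot x}e_j$. Then
$$
F(r\theta)=(2\pi)^{-n}|\Omega|\sum_{j=1}^d\sum_{k=1}^m|(u_k,g^j_r)|^2
=\frac Md\sum_{j=1}^d\|Pg_r^j\|^2,
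$$
which proves the first estimate. Next,
$|e^{ir\theta\cdot x}-e^{ir'\theta\cdot x}|\le|r-r'|\,|x|$, so that
$\|g^j_r-g^j_{r'}\|\le|r-r'|\sqrt{I/|\Omega|}$. The second estimate now
follows from Lemma~\ref{L:proj}.
\end{proof}

\section{A lower bound in the minimization problem}\label{S:Min}

Given $M,L,m>0$, we define the ball $B=\{|\xi|<R\}$ and the number $a$ by
\begin{equation}\label{Ra}
M|B|=M\omega_nR^n=m,\qquad a=\frac M{2LR}.
\end{equation}

\begin{proposition}\label{P:min}
Let a continuous function $F$ satisfy~$(\ref{ray})$ and
$\int F\,d\xi=m$. If $n\ge2$ and $a\le2/n$, then
$$
D:=\int_{\R^n}|\xi|^2F\,d\xi-\frac n{n+2}R^2m\ge
\frac n{40}\frac{M^2}{L^2}\,m.
$$
\end{proposition}

\begin{proof}
The functions $F$ and $M\chi_B$ have the same integral, and
$M\int_B|\xi|^2d\xi=\frac n{n+2}R^2m$. Hence
\begin{equation}\label{bathtub}
D=\int_{\R^n}(|\xi|^2-R^2)(F-M\chi_B)\,d\xi.
\end{equation}
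Let $f(t)\in[0,1]$ be the mean value of $F/M$ over the sphere
$|\xi|=Rt$, and let $w(t)=|t^2-1|\,t^{n-1}$. In polar coordinates
(\ref{bathtub}) becomes
\begin{equation}\label{polar}
D=nmR^2\biggl(\int_0^1w(t)\bigl(1-f(t)\bigr)\,dt+
\int_1^\infty w(t)f(t)\,dt\biggr).
\end{equation}
Both integrands are non-negative. We keep only the points $t=1-s$ in the
first integral and $t=1+s$ in the second, where $0<s<a\le1$. For such $s$
$$
w(1\pm s)=s(2\pm s)(1\pm s)^{n-1}\ge2s(1-s)^n,
$$
while by~(\ref{ray})
\begin{equation}\label{pair}
\bigl(1-f(1-s)\bigr)+f(1+s)\ge1-\frac{2LRs}M=1-\frac sa.
\end{equation}
Therefore, substituting $s=a\tau$, we obtain
\begin{equation}\label{key}
\aligned
D&\ge2nmR^2\int_0^as(1-s)^n\Bigl(1-\frac sa\Bigr)\,ds\\
&=\frac{nm}2\frac{M^2}{L^2}\int_0^1\tau(1-\tau)(1-a\tau)^n\,d\tau.
\endaligned
\end{equation}
Since $n/2\ge1$ and $a\le2/n$, Bernoulli's inequality gives
\begin{equation}\label{Bernoulli}
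(1-a\tau)^{n/2}\ge1-na\tau/2\ge1-\tau.
\end{equation}
Thus the last integral in~(\ref{key}) is at least
$\int_0^1\tau(1-\tau)^3d\tau=1/20$.
\end{proof}

\begin{remark}
We do not need the exact minimum, but it can also be found without
rearrangement. The minimizer in~\cite{KVW,I10} is
$\Phi(\xi)=\min\{M,L(b-|\xi|)_+\}$, where $b\ge M/L$ and
$\int\Phi\,d\xi=m$. To see that it is one, let $\rho^2$ be the mean value
of $|\xi|^2$ over the shell $Z=\{b-M/L<|\xi|<b\}$. Along each ray
$F-\Phi$ is non-positive before $Z$, non-decreasing in $Z$, and
non-negative beyond $Z$. Hence, with $c(\xi)=(F-\Phi)(\rho\xi/|\xi|)$,
the function $(|\xi|^2-\rho^2)(F-\Phi-c\chi_Z)$ is non-negative. Since
$c$ is constant on rays, the integral of this function equals
$\int|\xi|^2(F-\Phi)\,d\xi$.
\end{remark}

\section{Lower bounds for the Laplace and Stokes operators
for all $n$}\label{S:Proof}

It remains to check the condition $a\le2/n$.

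\begin{lemma}\label{L:gauss}
Let $E\subset\R^n$, $0<|E|<\infty$, and $\int_E|x|^2dx\le\rho^2|E|$.
Then $|E|\le(2\pi e/n)^{n/2}\rho^n$.
\end{lemma}

\begin{proof}
For $t>0$ Jensen's inequality gives
$|E|e^{-t\rho^2}\le\int_Ee^{-t|x|^2}dx\le(\pi/t)^{n/2}$.
Take $t=n/(2\rho^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $F$, $M$, $L$ be as in \S\ref{S:Orth}, and let $B$, $R$, $a$ be as
in~(\ref{Ra}). We apply Lemma~\ref{L:gauss} to $\Omega$ with $\rho=L/M$
and to $B$ with $\rho=R$, and multiply the results:
$$
\frac{(2\pi)^nm}d=|\Omega|\,|B|\le
\biggl(\frac{2\pi e}n\cdot\frac{LR}M\biggr)^n=
\biggl(\frac{2\pi e}{2na}\biggr)^n.
$$
Since $d^{1/n}\le n^{1/n}\le e^{1/e}$ and $e^{1+1/e}=3.92\ldots<4$,
this gives
\begin{equation}\label{a}
a\le\frac e{2n}\Bigl(\frac dm\Bigr)^{1/n}\le\frac2n\,m^{-1/n}\le\frac2n.
\end{equation}
By (\ref{Plancherel}) and Lemma~\ref{L:ray}, Proposition~\ref{P:min}
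applies to $F$. We have $\frac n{n+2}R^2m=W_d(m)$ and
$M^2/L^2=|\Omega|/I$, so we obtain~(\ref{mainL}) for the Laplacian
and~(\ref{mainS}) for the Stokes operator.
\end{proof}

\begin{remark}\label{R:infty}
If $I=\infty$, the second terms in~(\ref{mainL}) and~(\ref{mainS})
vanish and the theorem says only that $D\ge0$. This follows
from~(\ref{bathtub}) and the bound $0\le F\le M$, whose proof does not
involve $I$.
\end{remark}

\begin{remark}
By~(\ref{a}) we also have $(1-a\tau)^n\ge1-2\tau m^{-1/n}$. Inserting
this into~(\ref{key}), we see that $\frac n{40}$ in Theorem~\ref{T:main}
can be replaced by $\frac n{12}(1-m^{-1/n})$. As $m\to\infty$, this
tends to four times the coefficient $\frac n{48}$ in~(\ref{Ilyin}).
\end{remark}

\section{A further example. Dirichlet bi-Laplacian}\label{S:bi-L}

Let $\nu_k$ be the eigenvalues of the operator $\Delta^2$ defined by the
form $\|\Delta u\|^2$ on $H^2_0(\Omega)$, with $\Omega$ as in
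\S\ref{S:Orth}.

\begin{theorem}\label{T:biLap}
For all $n\ge2$ and $m\ge1$
$$
\sum_{k=1}^m\nu_k\ge\frac n{n+4}
\biggl(\frac{(2\pi)^n}{\omega_n|\Omega|}\biggr)^{4/n}m^{1+4/n}+
\frac n{24}\biggl(\frac{(2\pi)^n}{\omega_n|\Omega|}\biggr)^{2/n}
\frac{|\Omega|}I\,m^{1+2/n}.
$$
\end{theorem}

\begin{proof}
The scalar case of Lemma~\ref{L:ray} uses only orthonormality. Hence
(\ref{ray}) and~(\ref{a}) hold with $d=1$ for the function $F$ built from
the first $m$ eigenfunctions of $\Delta^2$. As in~(\ref{bathtub}),
$$
D_4:=\sum_{k=1}^m\nu_k-\frac n{n+4}R^4m=
\int_{\R^n}(|\xi|^4-R^4)(F-M\chi_B)\,d\xi.
$$
This is the right-hand side of~(\ref{polar}) with $R^4$ in place of $R^2$
and with the weight $w(t)=|t^4-1|\,t^{n-1}\ge2|t^2-1|\,t^n$.
By~(\ref{Bernoulli}), for $0<\tau<1$ we have
$w(1\pm a\tau)\ge2a\tau(2-\tau)(1-\tau)^2$, and~(\ref{pair}) yields
$$
D_4\ge2nmR^4a^2\int_0^1\tau(2-\tau)(1-\tau)^3d\tau=
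\frac n{24}\frac{M^2}{L^2}R^2m.\qedhere
$$
\end{proof}

\begin{remark}
For $n=2$ the right-hand side in Theorem~\ref{T:biLap} equals
$\frac{16\pi^2}{3|\Omega|^2}m^3+\frac\pi{3I}m^2$, which
contains~\cite[Theorem~5.1]{I10}. For related bounds
see~\cite{I13,JX}.
\end{remark}

\end{document}
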